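\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\prefix}{\sqsubseteq}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cdimp}{\mathrm{cdim}_{\mathrm{P}}}
\newcommand{\cDimp}{\mathrm{cDim}_{\mathrm{P}}}
\newcommand{\Kpoly}{\mathcal{K}_{\mathrm{poly}}}
\newcommand{\Kstr}{\mathcal{K}^{\mathrm{str}}_{\mathrm{poly}}}
\newcommand{\Sstr}{S^\infty_{\mathrm{str}}}
\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\derand}{\cl{prBPP}=\cl{prP}}

\title{Exact Characterizations of Gaps in Polynomial Time Dimension}
\author{Claude}
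\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial-time dimension $\cdimp$ measures the information in an infinite sequence by betting, and the polynomial-time Kolmogorov complexity rate $\Kpoly$ measures it by description length. Nandakumar, Pulari, Akhil S and Sarma showed that one-way functions give a samplable distribution on which betting falls short of description length, and that such a distribution gives infinitely-often one-way functions. We turn this into an equivalence. Such a distribution exists if and only if one-way functions exist, and the gap can then be taken to be $0$ versus $1$, with only $n^\gamma$ random bits for any $\gamma>0$. Infinitely-often one-way functions are equivalent to the corresponding gap for strong dimension.

We then determine when the two quantities differ on some sequence, which was asked by Hitchcock and Vinodchandran and by Stull. We identify the best constant $\theta$ such that $\theta\cdot\cdimp\le\Kpoly$, and show that it is the least value of $\Kpoly$ on a polynomial-time random sequence. In particular, $\cdimp=\Kpoly$ if and only if $\derand$ and time-bounded Kolmogorov complexity can be approximated efficiently within $\epsilon n$ for every $\epsilon>0$. Thus equality holds if $\cl{NP}$ is easy on average, while each of $\cl{P}\ne\cl{BPP}$, $\cl{P}\neq\cl{SZK}$ and the existence of infinitely-often one-way functions gives a gap of exactly $1$. Every value of $\theta$ in $(0,1)$ occurs relative to an oracle.
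\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and Motivation}

\textbf{Effective dimension} assigns a density of information to an infinite binary sequence. Without time bounds, the definition by betting strategies agrees with the definition by Kolmogorov complexity \cite{May02}. In polynomial time, Hitchcock and Vinodchandran \cite{HV06} proved $\Kpoly\le\cdimp$ and asked whether the two are equal. Stull \cite{Stu20} asked the same for strong dimension.

Nandakumar, Pulari, Akhil S and Sarma \cite{NPSS} connected this question with \textbf{one-way functions}. Their main theorem has two parts.\footnote{Statements attributed to \cite{NPSS} follow the arXiv version.} If one-way functions exist, then for each $s\in(0,1/2)$ there is a samplable distribution $\nu$ on sequences, using $sn$ random bits for a prefix of length $n$, on which every efficiently approximable $s'$-supergale with $s<s'<1/2$ fails almost surely. Conversely, such a distribution implies that \emph{infinitely-often} one-way functions exist. They discuss the mismatch between the two parts, and recover one-way functions only from a stronger hypothesis, about supergales that are approximable at just infinitely many lengths.

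We remove the mismatch without enlarging the class of supergales. We also extend the range to every $s'<1$, shorten the seed to $n^\gamma$, and drop the restriction on seeds from the converse.

\subsection{Applications}

An equivalence for samplable distributions does not say when $\cdimp$ and $\Kpoly$ agree on \emph{all} sequences. They agree if $\cl{P}=\cl{NP}$, as follows from \cite{HV06}. If one-way functions exist, they differ by at least $1-\epsilon$ on some sequence, for every $\epsilon>0$ \cite{NPSS}. The latter paper asks how the question relates to weaker hardness assumptions, and how polynomial-time randomness relates to incompressibility. We give a necessary and sufficient condition for agreement, and a formula for the largest gap.

\subsection{Technical Background}

\subsubsection*{Gales and complexity rates}

Let $\Sigma=\{0,1\}$. An \textbf{$s$-supergale} is a function $d:\Sigma^*\to[0,\infty)$ with $d(\lambda)=1$ and $d(w0)+d(w1)\le 2^s d(w)$. It is an \textbf{$s$-gale} if equality always holds. A martingale is a $1$-gale. The success set $S^\infty(d)$ consists of the $X\in\Sigma^\infty$ with $\limsup_n d(X\restr n)=\infty$, and the strong success set $\Sstr(d)$ of those with $\liminf_n d(X\restr n)=\infty$.

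A polynomial-time gale has rational values that are computed exactly in polynomial time. For $\F\subseteq\Sigma^\infty$, the dimension $\cdimp(\F)$ is the infimum of the $s$ such that $\F\subseteq S^\infty(d)$ for some polynomial-time $s$-gale $d$ \cite{Lut03}. The strong dimension $\cDimp(\F)$ uses $\Sstr(d)$ instead \cite{AHLM07}. A sequence is \textbf{polynomial-time random} if no polynomial-time martingale succeeds on it.

Let $K_t(x)$ be the length of a shortest program printing $x$ within $t(|x|)$ steps. With $t$ ranging over polynomials,
\[
\Kpoly(\F)=\inf_t\sup_{X\in\F}\liminf_{n\to\infty}\frac{K_t(X\restr n)}{n},\qquad
\Kstr(\F)=\inf_t\sup_{X\in\F}\limsup_{n\to\infty}\frac{K_t(X\restr n)}{n}.
\]
We identify a sequence $X$ with $\{X\}$. Always $\Kpoly\le\cdimp\le1$ and $\Kstr\le\cDimp\le 1$ \cite{HV06,NPSS}.

\subsubsection*{Samplable distributions}

A probability measure $\nu$ on $\Sigma^\infty$ is \textbf{samplable} if a polynomial-time algorithm $S(1^n,r)$, for uniform $r$, outputs exactly the distribution $\nu_n$ of the first $n$ bits.

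\begin{definition}[\cite{NPSS}]\label{def:approx}
A rational-valued supergale $d$ is \emph{$\nu$-approximable} if there is a polynomial $t$ with the following property. For every $k$ there are a probabilistic $t$-time machine $M$ and a constant $\kappa\in(0,1)$ such that, for all $n\geq1$,
\begin{enumerate}
\item $M(w)\in[\kappa d(w),d(w)]$ for every $w\in\Sigma^n\setminus\supp(\nu_n)$;
\item $\Pr_{w\sim\nu_n}\big[M(w)\notin[\kappa d(w),d(w)]\big]\le n^{-k}$.
\end{enumerate}
\end{definition}

The coins of $M$ are implicit in \cite{NPSS}. We include them in the probability in condition 2, and require condition 1 for all coins. Allowing error probability $2^{-n}$ in condition 1 would only add $2^{-n}$ to one estimate in Section~\ref{sec:forward}, and would not affect our results.

\subsection{Our Results}

\subsubsection{One-way functions and dimension gaps}

\begin{theorem}\label{thm:main}
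The following are equivalent.
\begin{enumerate}
\item One-way functions exist.
\item For every $\gamma\in(0,1)$ there is a samplable $\nu$, whose sampler uses at most $\gamma n^\gamma$ random bits, such that $\nu(S^\infty(d))=0$ for every $s<1$ and every $\nu$-approximable $s$-supergale $d$.
\item There are a samplable $\nu$ and reals $s<s'$ such that $\Kstr(X)\le s$ for $\nu$-almost every $X$, and $\nu(S^\infty(d))<1$ for every $\nu$-approximable $s'$-supergale $d$.
\end{enumerate}
\end{theorem}

The gap condition in the main theorem of \cite{NPSS} follows from statement 2 and implies statement 3. Hence it too is equivalent to the existence of one-way functions.

\begin{theorem}\label{thm:io}
Theorem~\ref{thm:main} remains true if one-way functions are replaced by infinitely-often one-way functions, and $S^\infty$ by $\Sstr$.
\end{theorem}

\begin{corollary}\label{cor:det}
If one-way functions exist, then for some samplable $\nu$, almost every $X$ has $\Kstr(X)=0$ and $\cdimp(X)=1$. If they do not exist and $\derand$, then for every samplable $\nu$, almost every $X$ has $\cdimp(X)\le\Kstr(X)$.
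\end{corollary}

\subsubsection{Robustness of polynomial-time dimension}

The next definition describes a natural property \cite{RR97} for time-bounded Kolmogorov complexity.

\begin{definition}\label{def:theta}
Let $t$ be a polynomial and $0\le\alpha<1$. A \emph{$(t,\alpha)$-test} is a language $T\in\cl{P}$ such that, for all large $n$, $T$ contains every $x\in\Sigma^n$ with $K_t(x)\le\alpha n$, and $|T\cap\Sigma^n|\le(1-1/n)2^n$. Put
\[
\theta=\begin{cases}
\sup\{\alpha\in[0,1):\text{a $(t,\alpha)$-test exists for every polynomial }t\}&\text{if }\derand,\\
0&\text{otherwise.}
\end{cases}
\]
\end{definition}

Informally, the supremum is the seed rate at which polynomial-time hitting set generators begin to exist.

\begin{theorem}\label{thm:theta}
The following hold unconditionally.
\begin{enumerate}
\item For every $\F\subseteq\Sigma^\infty$, $\ \theta\cdot\cdimp(\F)\le\Kpoly(\F)$ and $\theta\cdot\cDimp(\F)\le\Kstr(\F)$.
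\item Some polynomial-time random $X$ has $\Kpoly(X)=\theta$.
\item For every $\beta>\theta$, some $Y$ has $\Kstr(Y)<\beta\cdot\cDimp(Y)$.
\end{enumerate}
Consequently, the maximum of $\cdimp-\Kpoly$, over sequences or over sets, is exactly $1-\theta$.
\end{theorem}

\begin{theorem}\label{thm:robust}
The following are equivalent.
\begin{enumerate}
\item $\theta=1$.
\item $\cdimp=\Kpoly$ on all sequences (or, on all sets).
\item $\cDimp=\Kstr$ on all sequences (or, on all sets).
\item Every polynomial-time random $X$ has $\Kpoly(X)=1$.
\item $\derand$, and for every polynomial $t$ and $\epsilon>0$ there are a polynomial $t'$ and a polynomial-time function $A$ with $K_{t'}(x)\le A(x)\le K_t(x)+\epsilon|x|$ for all long enough $x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:assumptions}
If $\cl{DistNP}\subseteq\cl{AvgP}$, then $\cdimp=\Kpoly$ and $\cDimp=\Kstr$. If infinitely-often one-way functions exist, or $\cl{P}\ne\cl{BPP}$, or $\cl{P}\ne\cl{SZK}$, then some polynomial-time random $X$ has $\Kpoly(X)=0$.
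\end{corollary}

By Theorem~\ref{thm:main}, a gap on a samplable distribution can always be amplified to the largest possible gap. For individual sequences, no relativizing argument can do the same.

\begin{theorem}\label{thm:oracle}
For every $\rho\in(0,1)$ there is an oracle relative to which $\theta=\rho$.
\end{theorem}

\subsection{Techniques and Proof Outline}

\subsubsection*{Dimension gaps from one-way functions}
As in \cite{NPSS}, we concatenate outputs of a pseudorandom generator and apply the Borel--Cantelli lemma. Our block lengths square at each step. All but $\sqrt n$ bits of a prefix of length $n$ then lie in the last two blocks, so the distinguisher need only compare the capital with a constant. Each block is an exclusive-or over a whole interval of security parameters, which handles infinitely-often security.

\subsubsection*{One-way functions from dimension gaps}
The converse in \cite{NPSS} uses the gale $2^{s|w|}\nu(w)$, which an inverter can approximate only at the lengths where it works. We define the supergale from the output probabilities of the inverter itself. These can be estimated at every length, whether the inverter works or not. A smooth penalty on strings that the inverter cannot extend makes the estimate error-free outside the support.

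\subsubsection*{Arbitrary sequences}
We cut $x$ into blocks of logarithmic length. From each block we extract as many hash bits as possible without noticeably raising the acceptance probability of a test. Few blocks yield few bits, so this rule gives a prediction for the next block. The extracted string is about as easy to describe as $x$, so the test stops it from growing much beyond $K_t(x)/\alpha$ bits. This bounds the total prediction loss. The matching examples come from a finite extension argument.

\subsection{Related Work}

Prediction by inversion goes back to Impagliazzo and Luby \cite{IL89} and Impagliazzo and Levin \cite{IL90}, and is developed in \cite{HN23,HLN24}. Mazor, Morgan and Pass \cite{MMP26} show, for distributions on finite strings, that compression and next-token prediction come apart exactly when infinitely-often one-way functions exist. This is a finite counterpart of Theorem~\ref{thm:io}. The link between gales and prediction loss is due to Hitchcock \cite{Hit03}. The separation in \cite{NPSS} has since been applied to counting dimensions \cite{HSS25} and to decompression ratios \cite{NST26}, in both cases assuming one-way functions.

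The work closest to Theorem~\ref{thm:robust} is in meta-complexity. Hirahara and Nanashima \cite{HN25} obtain efficient universal inductive inference from algorithms for time-bounded Kolmogorov complexity. Kabanets and Kolokolova \cite{KK25} show that a many-block chain rule for conditional time-bounded complexity is equivalent to an exponential circuit lower bound for $\cl{E}$ together with efficient approximation of that complexity. Our statement 5 has the same form, and Lemma~\ref{lem:dominate} can be read as a chain rule for logarithmic blocks. The principle that such algorithms yield predictors is therefore not new here. Our contribution is a deterministic version with the optimal factor $1/\theta$, and the matching converses for dimension.

Hashing successive blocks follows the idea of Haitner, Reingold and Vadhan \cite{HRV13}. Turning martingales into natural properties is due to Regan, Sivakumar and Cai \cite{RSC95}. The diagonalization in Section~\ref{sec:gaps} is in the style of Merkle \cite{Mer08}.

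\subsection{Open Problems}

We do not know whether $\cl{DistNP}\not\subseteq\cl{AvgP}$ implies $\theta<1$. By Corollary~\ref{cor:assumptions}, deriving $\theta<1$ from $\cl{P}\ne\cl{NP}$ would base the average-case hardness of $\cl{NP}$ on its worst-case hardness. It is also open whether a non-relativizing argument shows $\theta\in\{0,1\}$, and whether the derandomization clause of Theorem~\ref{thm:robust} follows from the approximation clause.

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$, $U_n$ is uniform on $\Sigma^n$, and $\prefix$ is the prefix order. We write $\nu(w)=\nu_{|w|}(w)$ and $\nu(b\mid w)=\nu(wb)/\nu(w)$. Plain Kolmogorov complexity is denoted by $K$. The universal machine simulates other machines with polynomial overhead, and time bounds are nondecreasing.

An $s$-supergale satisfies $\sum_{w\in\Sigma^n}d(w)\le2^{sn}$. If $d$ is a polynomial-time $s$-gale, then $2^s=d(0)+d(1)$ is rational, and $2^{(1-s)|w|}d(w)$ is a polynomial-time martingale. In particular, polynomial-time random sequences have $\cdimp=\cDimp=1$.

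\subsection{One-way functions and pseudorandomness}

A polynomial-time function $f$ is \emph{one-way} if, for every probabilistic polynomial-time (PPT) algorithm $A$ and every polynomial $p$, the probability that $A(1^n,f(U_n))$ finds a preimage is at most $1/p(n)$ for all large $n$. It is \emph{infinitely-often one-way} if, for every $A$ and $p$, this holds for infinitely many $n$.

We use four standard results. The reductions behind the first two work on one security parameter at a time, which gives both of their forms.

\begin{fact}[\cite{HILL99,Gol01}]\label{fact:prg}
If one-way functions exist, there are an integer $a\geq1$ and a polynomial-time algorithm $G$, with $G(1^k,1^m,\sigma)\in\Sigma^m$ for $\sigma\in\Sigma^{k^a}$, as follows. For every PPT $D$, polynomial $p$, and polynomially bounded $m=m(k)$ computable in time polynomial in $k$,
\[
\big|\Pr[D(1^k,G(1^k,1^m,U_{k^a}))=1]-\Pr[D(1^k,U_m)=1]\big|\le 1/p(k)
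\]
for all large $k$. If infinitely-often one-way functions exist, the same holds with ``infinitely many $k$''.
\end{fact}

\begin{fact}[\cite{IL89}]\label{fact:invert}
Let $f_n:\Sigma^{m(n)}\to\Sigma^*$ be computable uniformly in time polynomial in $n$, and let $p$ be a polynomial. If one-way functions do not exist, there is a PPT $I$ such that, for infinitely many $n$ and uniform $r$, the pairs $(r,f_n(r))$ and $(I(1^n,f_n(r)),f_n(r))$ have statistical distance at most $1/p(n)$. If infinitely-often one-way functions do not exist, this holds for all large $n$.
\end{fact}

The equality $\derand$ of promise classes is equivalent to the following: given a circuit and $1^m$, its acceptance probability can be estimated within $1/m$ in deterministic polynomial time (see \cite{Vad12}).

\begin{fact}[\cite{IW97}]\label{fact:iw}
If a language in $\cl{E}$ needs circuits of size at least $2^{k/2}$ at all large input lengths $k$, then $\derand$.
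\end{fact}

\begin{fact}[Leftover hash lemma \cite{HILL99}]\label{fact:hash}
Identify $\Sigma^b$ with the field of order $2^b$, and for $0\le k\le b$ let $h_{z,k}(v)$ be the first $k$ bits of the product $z\cdot v$. If $z$ is uniform in $\Sigma^b$ and $v$ is independent and uniform in a nonempty $B\subseteq\Sigma^b$, then $(z,h_{z,k}(v))$ is within statistical distance $\frac12\sqrt{2^k/|B|}$ of uniform.
\end{fact}

\subsection{Predictors}

A \emph{predictor} $q$ assigns a positive rational $q_n(w)$ to each $w$ with $|w|\le n$, computable in time polynomial in $n$, such that $q_n(\lambda)=1$ and $q_n(w)=q_n(w0)+q_n(w1)$ for $|w|<n$. The following routine lemma is proved in Section~\ref{sec:additional}.

\begin{lemma}\label{lem:predictor}
Let $q$ be a predictor.
\begin{enumerate}
\item If $2^s\in\Q$, there is a polynomial-time $s$-gale $d$ with $d(x)\ge 2^{sn-\sqrt n}q_n(x)/(n(n+1))$ for all $n\geq 1$ and $x\in\Sigma^n$.
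\item Every $x\in\Sigma^n$ has a code of length $-\log q_n(x)+O(\log n)$ that a fixed algorithm decodes in time polynomial in $n$. The decoder evaluates $q_n$ only at the strings $w0$ with $w$ a proper prefix of $x$.
\end{enumerate}
\end{lemma}

\section{One-way functions and samplable distributions}

Theorems~\ref{thm:main} and~\ref{thm:io} rest on two lemmas, proved in Sections~\ref{sec:forward} and~\ref{sec:converse}.

\begin{lemma}\label{lem:forward}
Let $\gamma\in(0,1)$. If one-way functions exist, there is a samplable $\nu$ using at most $\gamma n^\gamma$ random bits such that $\nu(S^\infty(d))=0$ for every $\nu$-approximable $s$-supergale $d$ with $s<1$. If infinitely-often one-way functions exist, the same holds for $\Sstr(d)$.
\end{lemma}

\begin{lemma}\label{lem:converse}
Let $\nu$ be samplable, and let $s>0$ with $2^s\in\Q$. If one-way functions do not exist, some $\nu$-approximable $s$-supergale succeeds on $\nu$-almost every $X$ with $\Kstr(X)<s$. If infinitely-often one-way functions do not exist, it succeeds strongly on almost every such $X$.
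\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:io}]
Lemma~\ref{lem:forward} gives $1\Rightarrow2$. For $\nu$ as in statement 2, almost every $X$ has all its prefixes in the support. Each such prefix is described by its length and a seed, so $\Kstr(X)=0$. This gives $2\Rightarrow3$ with $s=0$ and $s'=1/2$.

Finally, suppose statement 1 fails, and let $\nu$ be samplable with $\Kstr(X)\le s<s'$ almost surely. Choose $s''\in(s,s')$ with $2^{s''}\in\Q$. Lemma~\ref{lem:converse} gives a $\nu$-approximable $s''$-supergale that succeeds (respectively, strongly succeeds) with probability $1$. It is also an $s'$-supergale, so statement 3 fails.
\end{proof}

\section{A distribution on infinite sequences from a generator}\label{sec:construction}

\subsection{Definition of $\nu$}

Take $G$ and $a$ from Fact~\ref{fact:prg}. Fix $\gamma\in(0,1)$ and an integer $c\ge4(a+1)/\gamma$. Put
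\[
k_j=2^{2^j},\qquad N_j=k_j^c,\qquad J_j=\{k:k_{j-1}<k\le k_j\},
\]
so that $N_j=N_{j-1}^2$. Choose $j_0$ such that $n^{\gamma/2}\le\gamma n^\gamma$ for $n>N_{j_0}$. Draw independent uniform seeds $\sigma_k\in\Sigma^{k^a}$, and let $\nu$ be the distribution of
\[
X=0^{N_{j_0}}\,Y_{j_0+1}\,Y_{j_0+2}\cdots,\qquad
Y_j=\bigoplus_{k\in J_j}G(1^k,1^{N_j-N_{j-1}},\sigma_k).
\]
No randomness is needed for $n\le N_{j_0}$. If $j>j_0$ and $N_{j-1}<n\le N_j$, then $X\restr n$ depends on at most
\[
k_j^{a+1}=N_{j-1}^{2(a+1)/c}\le n^{\gamma/2}\le\gamma n^\gamma
\]
random bits. It is computed in polynomial time, since $N_j<n^2$.

\subsection{Replacing the last blocks}

For $j\ge j_0+2$ and $i\in\{0,1,2\}$, let $H_j^i$ be $X\restr N_j$ with its last $i$ blocks replaced by uniform bits. For a PPT $D$ and $i\in\{1,2\}$, put $\Delta_j^i=|\Pr[D(H_j^{i-1})=1]-\Pr[D(H_j^i)=1]|$.

\begin{lemma}\label{lem:hybrid}
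If $G$ comes from a one-way function, then $\Delta_j^1,\Delta_j^2\le1/k_{j-1}$ for all large $j$. If $G$ comes from an infinitely-often one-way function, then $\Delta_j^1\le1/k_{j-1}$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Given $1^k$ with $k\in J_j$ and a challenge $y$ of length $N_j-N_{j-1}$, sample $X\restr N_j$ with $y$ in place of the summand of index $k$, and run $D$. This takes polynomial time because $N_j<k^{2c}$. If $y$ is an output of $G$, then $D$ receives $H_j^0$. If $y$ is uniform, then $D$ receives $H_j^1$. The advantage is thus $\Delta_j^1$ for every $k\in J_j$. Both claims about $\Delta_j^1$ follow from Fact~\ref{fact:prg} with $p(k)=k$.

For $\Delta_j^2$, do the same with $k\in J_{j-1}$ to form a string of length $N_{j-1}$, and append $N_j-N_{j-1}$ uniform bits before running $D$. Here $N_j<k^{4c}$. Apply Fact~\ref{fact:prg} at $k=k_{j-1}$.
\end{proof}

\section{Dimension gaps from one-way functions}\label{sec:forward}

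\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Use $\nu$ from Section~\ref{sec:construction}. Let $d$ be a $\nu$-approximable $s$-supergale with $s<1$, and take $M$ and $\kappa$ from Definition~\ref{def:approx} with exponent $2$. Put
\[
B_n=\supp(\nu_n)\cup\{w\in\Sigma^n:d(w)\ge\kappa\}.
\]
Then $|B_n|\le2^{n^\gamma}+2^{sn}/\kappa$, and $M(w)\le d(w)<\kappa$ for $w\in\Sigma^n\setminus B_n$. So if all but the first $\lfloor\sqrt n\rfloor$ bits of $w\in\Sigma^n$ are uniform and independent of those first bits, then for large $n$,
\begin{equation}\label{eq:uniform}
\Pr[M(w)\ge\kappa]\le|B_n|\,2^{\sqrt n-n}\le n^{-2}.
\end{equation}

Suppose first that one-way functions exist. Let $E_j$ be the event that $d(X\restr n)\ge1$ for some $n\in(N_{j-1},N_j]$. Let $D$ accept $y\in\Sigma^{N_j}$ if $M(y\restr n)\ge\kappa$ for some such $n$. On $E_j$, the algorithm accepts $X\restr N_j$ unless $M$ errs. Hence
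\[
\nu(E_j)\le\Pr[D(H_j^0)=1]+\sum_{n>N_{j-1}}n^{-2}\le\Pr[D(H_j^0)=1]+1/N_{j-1}.
\]
Only the first $N_{j-2}\le\sqrt n$ bits of $H_j^2$ are not uniform. By \eqref{eq:uniform}, $\Pr[D(H_j^2)=1]\le1/N_{j-1}$ for large $j$. Lemma~\ref{lem:hybrid} now gives $\nu(E_j)\le4/k_{j-1}$ for large $j$. This is summable, so almost every $X$ has $d(X\restr n)<1$ for all large $n$.

Now suppose that infinitely-often one-way functions exist. Let $D$ accept $y\in\Sigma^{N_j}$ if $M(y)\ge\kappa$. Only the first $\sqrt{N_j}$ bits of $H_j^1$ are not uniform. By \eqref{eq:uniform} and Lemma~\ref{lem:hybrid}, for infinitely many $j$,
\[
\nu\{X:d(X\restr N_j)\ge1\}\le2N_j^{-2}+1/k_{j-1}.
\]
Thus, for each $j_1$, the event that $d(X\restr N_j)\ge1$ for all $j\ge j_1$ has probability $0$. The union of these events contains $\Sstr(d)$.
\end{proof}

\section{One-way functions from dimension gaps}\label{sec:converse}

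Assume that one-way functions do not exist. Fix a sampler $S$ for $\nu$, and $s>0$ with $2^s\in\Q$.

\subsection{Extending a prefix}

Let $f_n(i,r)=S(1^n,r)\restr\min(i,n)$, where $i$ is written with $\lceil\log(n+1)\rceil$ bits. Take $I$ from Fact~\ref{fact:invert} with $p(n)=2n^6$, and call $n$ \emph{good} if its guarantee holds at $n$. Infinitely many $n$ are good. If infinitely-often one-way functions do not exist, all large $n$ are good.

For $|w|\le n$, let $R_n(w)=S(1^n,r')$, where $r'$ is the seed returned by $I(1^n,w)$. A malformed answer is replaced by the zero seed, so $R_n(w)\in\supp(\nu_n)$ always. Define the rational numbers
\[
\pi_n(w)=\Pr[w\prefix R_n(w)],\qquad
p_n(b\mid w)=\Pr[\text{bit }|w|+1\text{ of }R_n(w)\text{ is }b]\quad(|w|<n).
\]
Each output length $i\le n$ of $f_n$ has probability at least $1/(2n)$. So for good $n$ and $x\sim\nu_n$, the pairs $(x,x\restr i)$ and $(R_n(x\restr i),x\restr i)$ have statistical distance at most $n^{-5}$. Therefore
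\[
\mathbb{E}_{w\sim\nu_i}[1-\pi_n(w)]\le n^{-5}\quad(i\le n),\qquad
\mathbb{E}_{w\sim\nu_i}\big|p_n(1\mid w)-\nu(1\mid w)\big|\le n^{-5}\quad(i<n).
\]
Call $X$ \emph{$n$-typical} if every nonempty prefix $wb$ of $X\restr n$ satisfies
\[
\pi_n(wb)\ge1-n^{-2}\qquad\text{and}\qquad|p_n(b\mid w)-\nu(b\mid w)|\le n^{-2}.
\]
For good $n$, Markov's inequality and a union bound show that $X$ is $n$-typical with probability at least $1-2n^{-2}$. By the Borel--Cantelli lemma, almost every $X$ is $n$-typical for all but finitely many good $n$.

\subsection{The supergale}

For $n\ge1$, $w\in\Sigma^*$ and $b\in\Sigma$, let
\[
\varphi_n(wb)=\begin{cases}
1/2&\text{if }|wb|\le\sqrt n,\\[2pt]
\dfrac{p_n(b\mid w)+1/n}{1+2/n}\left(\dfrac{1+\pi_n(wb)}{2}\right)^{2n}&\text{if }\sqrt n<|wb|\le n,\\[8pt]
0&\text{if }|wb|>n.
\end{cases}
\]
Put
\[
\mu_n(w)=\prod_{i=1}^{|w|}\varphi_n(w\restr i),\qquad
\mu(w)=\sum_{n\ge1}\frac{\mu_n(w)}{n(n+1)},\qquad d(w)=2^{s|w|}\mu(w).
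\]
Since $\varphi_n(w0)+\varphi_n(w1)\le1$ and $\mu(\lambda)=1$, the function $d$ is an $s$-supergale.

\begin{lemma}\label{lem:approximable}
The supergale $d$ is $\nu$-approximable.
\end{lemma}

\begin{proof}
Let $|w|=\ell\ge1$. We have $\mu_n(w)=0$ for $n<\ell$, and $\mu_n(w)=2^{-\ell}$ for $n\ge\ell^2$. Hence
\begin{equation}\label{eq:split}
\mu(w)=\frac{2^{-\ell}}{\ell^2}+\sum_{\ell\le n<\ell^2}\frac{\mu_n(w)}{n(n+1)},
\end{equation}
which is rational. Obtain $\tilde\mu(w)$ by replacing each $p_n$ and $\pi_n$ in this finite sum by an empirical frequency. By Hoeffding's inequality, polynomially many runs of $R_n$ make all these frequencies accurate within $\eta=1/(100\ell^3)$, except with probability $2^{-\ell}$.

Suppose they are accurate. Since $p_n+1/n\ge1/n$ and $1+\pi_n\ge1$, the estimate of each factor $\varphi_n$ lies between $(1-n\eta)(1-\eta)^{2n}$ and $(1+n\eta)(1+\eta)^{2n}$ times its true value. There are $\ell$ factors in $\mu_n(w)$, and $n\ell\eta\le1/100$. So $\tilde\mu(w)/\mu(w)\in[1/2,2]$. This argument does not require any $n$ to be good.

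Now suppose $w\notin\supp(\nu_\ell)$. Then $R_n(w)$ never extends $w$, so $\pi_n(w)$ and its estimate are both $0$. For $\ell\le n<\ell^2$, the last factor of $\mu_n(w)$, true or estimated, is at most $2^{-2n}\le4^{-\ell}$. All other factors are at most $1$. So the finite sum in \eqref{eq:split}, true or estimated, is at most $4^{-\ell}/\ell\le2^{-\ell}/\ell^2$. Hence $\tilde\mu(w)/\mu(w)\in[1/2,2]$ for all coins.

Thus $M(w)=2^{s\ell}\tilde\mu(w)/2$ lies in $[d(w)/4,d(w)]$, always outside the support and with probability at least $1-2^{-\ell}$ inside it. Given $k$, we hard-wire correct answers at the finitely many lengths with $2^{-\ell}>\ell^{-k}$.
\end{proof}

\subsection{Success of the supergale}

\begin{proof}[Proof of Lemma~\ref{lem:converse}]
If $X$ is $n$-typical, then $p_n(b\mid w)+1/n\ge\nu(b\mid w)$ for all prefixes $wb$ of $X\restr n$. Therefore
\[
\mu_n(X\restr n)\ge2^{-\sqrt n}\Big(1+\frac2n\Big)^{-n}\Big(1-\frac1{2n^2}\Big)^{2n^2}\nu(X\restr n)\ge\frac{2^{-\sqrt n}}{30}\,\nu(X\restr n).
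\]
Next, $\sum_{x\in\Sigma^n}2^{-K(x)}\le n+O(1)$, because at most $2^k$ strings have complexity $k$. So the strings $x\in\Sigma^n$ with $\nu(x)<2^{-K(x)}/n^3$ have total probability $O(n^{-2})$. Hence almost every $X$ satisfies
\begin{equation}\label{eq:coding}
-\log\nu(X\restr n)\le K(X\restr n)+3\log n\quad\text{for all large }n.
\end{equation}
It follows that, for almost every $X$ and all large good $n$,
\[
\log d(X\restr n)\ge sn-K(X\restr n)-O(\sqrt n).
\]
If $\Kstr(X)<s$, then $\limsup_nK(X\restr n)/n<s$. So $d(X\restr n)\to\infty$ along the good $n$. With Lemma~\ref{lem:approximable}, this proves both claims.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
There are countably many polynomial-time gales, and each is $\nu$-approximable. So Lemma~\ref{lem:forward} gives the first claim.

For the second, use $\derand$ to compute deterministically a distribution $\tilde p_n(\cdot\mid w)$ on $\Sigma$ within $n^{-2}$ of $p_n(\cdot\mid w)$. Define a predictor by
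\[
q_n(wb)=q_n(w)\,\frac{\tilde p_n(b\mid w)+1/n}{1+2/n}.
\]
If $n\ge2$ and $X$ is $n$-typical, then $q_n(X\restr n)\ge e^{-2}\nu(X\restr n)$. By \eqref{eq:coding} and Lemma~\ref{lem:predictor}, almost every $X$ has $\cdimp(X)\le s$ for every $s>\Kstr(X)$ with $2^s\in\Q$. Such $s$ are dense.
\end{proof}

\section{Tests and polynomial-time dimension of sets}\label{sec:tests}

\begin{lemma}\label{lem:dominate}
Let $0<\alpha<\theta$, let $t$ be a polynomial, and let $\epsilon>0$. There is a predictor $q$ such that, for all large $n$ and all $x\in\Sigma^n$,
\[
-\log q_n(x)\le K_t(x)/\alpha+\epsilon n.
\]
\end{lemma}

\begin{proof}
Since $\theta>0$, we have $\derand$. Fix $\eta=\alpha\epsilon/3$ and an integer $C\ge15/\epsilon$. Throughout, $n$ is large; for small $n$ we let $q_n$ be uniform. Put $b=C\lceil\log n\rceil$ and $m=\lfloor n/b\rfloor$. Write $x=v_1\cdots v_mv'$ with $|v_j|=b$ and $|v'|<b$. As $2^b$ is polynomial in $n$, we can construct the field of Fact~\ref{fact:hash} and enumerate $\Sigma^b$ in polynomial time.

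\medskip\noindent\textbf{Choice of the test.}
Let $\eta n\le N\le n$, let $z\in\Sigma^b$, and let $k_1,\dots,k_m\in\{0,\dots,b\}$ have sum at least $N$. Let $y$ be the first $N$ bits of $h_{z,k_1}(v_1)\cdots h_{z,k_m}(v_m)$. We can print $y$ from a program for $x$ together with $n,N,z,k_1,\dots,k_m$. The extra data occupy $O(\log n)+m\lceil\log(b+1)\rceil=o(n)$ bits. So there is a polynomial $t_1$, depending only on $t$, $C$ and $\eta$, such that every such $y$ satisfies
\begin{equation}\label{eq:short}
K_{t_1}(y)\le K_t(x)+\eta n.
\end{equation}
Now fix a $(t_1,\alpha)$-test $T$.

\medskip\noindent\textbf{A potential function.}
Fix $N\in\{1,\dots,n\}$. For a string $u$, let $f(u)$ be the probability that the first $N$ bits of the concatenation $uU_N$ lie in $T$. For every $k$, the value $f(u)$ is the average of $f(uy)$ over $y\in\Sigma^k$.

A \emph{state} is a family $\mathbf u=(u_z)_{z\in\Sigma^b}$ of strings of a common length at most $n$. Put
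\[
\Phi(\mathbf u)=\mathbb{E}_zf(u_z),\qquad \mathbf u[v,k]=\big(u_z\,h_{z,k}(v)\big)_{z\in\Sigma^b}.
\]
A state has polynomial size, and $\Phi(\mathbf u)$ is the acceptance probability of a circuit that can be built from it in polynomial time. So a deterministic polynomial-time function $\tilde\Phi$ satisfies $|\tilde\Phi-\Phi|\le\delta$, where $\delta=n^{-2}$. For $0\le k\le b$, define
\[
B_k(\mathbf u)=\{v\in\Sigma^b:\tilde\Phi(\mathbf u[v,k])>\tilde\Phi(\mathbf u)+3\delta\}.
\]
Every $v\in B_k(\mathbf u)$ has $\Phi(\mathbf u[v,k])>\Phi(\mathbf u)+\delta$. Suppose this set is nonempty, and draw $v$ uniformly from it. The $[0,1]$-valued function $(z,y)\mapsto f(u_zy)$ then has mean above $\Phi(\mathbf u)+\delta$ on $(z,h_{z,k}(v))$, and mean $\Phi(\mathbf u)$ on uniform pairs. Fact~\ref{fact:hash} gives
\begin{equation}\label{eq:list}
|B_k(\mathbf u)|\le2^kn^4/4.
\end{equation}

Let $k(\mathbf u,v)$ be the largest $k\le b$ with $v\notin B_k(\mathbf u)$. It exists because $B_0(\mathbf u)$ is empty. By definition,
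\begin{equation}\label{eq:drift}
\Phi\big(\mathbf u[v,k(\mathbf u,v)]\big)\le\Phi(\mathbf u)+5\delta.
\end{equation}
If $k(\mathbf u,v)=k<b$, then $v\in B_{k+1}(\mathbf u)$. By \eqref{eq:list}, at most $2^kn^4$ blocks $v$ have $k(\mathbf u,v)=k$. This bound is trivial for $k=b$. Hence
\[
Z(\mathbf u):=\sum_{v\in\Sigma^b}2^{-k(\mathbf u,v)}\le(b+1)n^4\le n^5.
\]

\medskip\noindent\textbf{The predictor.}
Define a distribution $q_{n,N}$ on $\Sigma^n$ one block at a time, starting from the state in which every $u_z$ is empty. In state $\mathbf u$, the next block is $v$ with probability $2^{-k(\mathbf u,v)}/Z(\mathbf u)$, and the state becomes $\mathbf u[v,k(\mathbf u,v)]$. The last $n-mb$ bits are uniform. The probability of any prefix is a positive rational. We compute it in polynomial time by following its complete blocks and summing over the completions of an incomplete block.

Let $q_n$ be the average of $q_{n,1},\dots,q_{n,n}$ and the uniform distribution. This is a predictor.

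\medskip\noindent\textbf{Analysis.}
Given $x$, put $N=\lceil(K_t(x)+\eta n)/\alpha\rceil$. If $N>n$, the uniform component gives $-\log q_n(x)\le N+\log(n+1)$.

Otherwise $\eta n\le N\le n$. Let $k_1,\dots,k_m$ be the lengths chosen by $q_{n,N}$ along $x$. The initial potential is the density of $T$ in $\Sigma^N$, which is at most $1-1/n$. By \eqref{eq:drift}, the final potential is at most $1-1/n+5m/n^2<1$.

Suppose $\sum_jk_j\ge N$. Then by \eqref{eq:short}, for every $z$, the first $N$ bits of the final $u_z$ have $K_{t_1}$-complexity at most $\alpha N$. They lie in $T$, so the final potential is $1$, a contradiction. Hence $\sum_jk_j<N$, and
\[
-\log q_{n,N}(x)\le N+5m\log n+b.
\]
In both cases,
\[
-\log q_n(x)\le\frac{K_t(x)}\alpha+\frac{\eta n}\alpha+\frac{5n}C+O(\log n)\le\frac{K_t(x)}\alpha+\epsilon n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}, part 1]
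We may assume $\theta>0$. Let $0<\alpha<\theta$, $r>\Kpoly(\F)$ and $\epsilon>0$. There is a polynomial $t$ such that every $X\in\F$ has $K_t(X\restr n)\le rn$ for infinitely many $n$. Take $q$ from Lemma~\ref{lem:dominate}. For $s>r/\alpha+\epsilon$ with $2^s\in\Q$, the gale of Lemma~\ref{lem:predictor} tends to infinity along these $n$. So $\cdimp(\F)\le r/\alpha+\epsilon$. Let $\alpha\to\theta$, $r\to\Kpoly(\F)$ and $\epsilon\to0$.

For strong dimension, take $r>\Kstr(\F)$ and replace ``infinitely many $n$'' by ``all large $n$''.
\end{proof}

\section{Sequences with maximal gap}\label{sec:gaps}

\begin{lemma}\label{lem:extension}
Let $\theta<\alpha<1$. There is a polynomial $t$ such that, for every predictor $q$, there are arbitrarily large $n$ and $x\in\Sigma^n$ with
\[
K_t(x)\le\alpha n\qquad\text{and}\qquad q_n(w)\le(1+2/n)\,2^{-|w|}\ \text{ for all }w\prefix x.
\]
\end{lemma}

\begin{proof}
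Suppose first that $\derand$. Choose $t$ for which there is no $(t,\alpha)$-test. Given $q$, let $T$ consist of the strings $x$ that have a prefix $w$ with $q_n(w)>(1+2/n)2^{-|w|}$, where $n=|x|$. Then $T\in\cl{P}$. The minimal such $w$ are pairwise incomparable, so their $q_n$-values sum to at most $1$. Hence $T$ has density at most $(1+2/n)^{-1}\le1-1/n$ in $\Sigma^n$ for $n\ge2$. Since $T$ is not a test, it omits arbitrarily long $x$ with $K_t(x)\le\alpha|x|$.

Now suppose $\cl{prBPP}\ne\cl{prP}$. Choose $t$ such that every truth table of length $n=2^k$ of a circuit with at most $\sqrt n$ gates has $K_t$-complexity $O(\sqrt n\log n)$. Given $q$, construct $x_n\in\Sigma^n$ by always choosing the next bit with the smaller $q_n$-value, and $0$ in a tie. Then $q_n(w)\le2^{-|w|}$ for all $w\prefix x_n$. The strings $x_{2^k}$ are the truth tables of a language in $\cl{E}$. By Fact~\ref{fact:iw}, infinitely many of them have circuits with at most $2^{k/2}$ gates. The long ones among these satisfy $K_t(x_n)\le\alpha n$.
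\end{proof}

List the polynomial-time martingales as $d_1,d_2,\dots$. Fix a function $j\mapsto i(j)$ on the positive integers that takes every value infinitely often. Neither the list nor the constructions below need be effective.

\begin{proof}[Proof of Theorem~\ref{thm:theta}, part 2]
By part 1, every polynomial-time random sequence has $\Kpoly\ge\theta$. This settles the case $\theta=1$. Otherwise, choose $\alpha_i\in(\theta,1)$ tending to $\theta$, and let $t_i$ be given by Lemma~\ref{lem:extension} for $\alpha_i$.

Start with $u_0=\lambda$ and $D_0\equiv1$. At stage $j\ge1$, choose a rational $c_j>0$ with $c_jd_j(u_{j-1})\le2^{-j}$, and put $D_j=D_{j-1}+c_jd_j$. Then
\[
q_n(w)=2^{-|w|}D_j(u_{j-1}w)/D_j(u_{j-1})
\]
is a predictor. Apply Lemma~\ref{lem:extension} with $\alpha_{i(j)}$ to obtain $x_j$ of length $n_j\ge\max(2^{j+1},j|u_{j-1}|)$. Put $u_j=u_{j-1}x_j$, and let $X$ be the limit of the $u_j$.

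For $u_{j-1}\prefix v\prefix u_j$, we have
\[
D_j(v)\le(1+2^{-j})D_j(u_{j-1})\le(1+2^{-j})^2D_{j-1}(u_{j-1}).
\]
By induction, $D_j(v)\le\prod_{l\geq1}(1+2^{-l})^2\le e^2$ for all such $v$. Since $c_id_i\le D_j$ for $j\ge i$, every $d_i$ is bounded on $X$. So $X$ is polynomial-time random.

For each $i$ there is a polynomial $t_i'$ such that, whenever $i(j)=i$,
\[
K_{t_i'}(u_j)\le\alpha_in_j+2|u_{j-1}|+O(1)\le(\alpha_i+2/j)|u_j|+O(1).
\]
Hence $\Kpoly(X)\le\alpha_i$ for every $i$, and so $\Kpoly(X)=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}, part 3]
If $\beta>1$, any polynomial-time random sequence works. Otherwise, choose $\alpha\in(\theta,\beta)$ and an integer $L\geq1$ with $\alpha/L<\beta/(L+1)$. Let $t$ be given by Lemma~\ref{lem:extension}.

Start with $u_0=\lambda$. At stage $j$, put $D=1+d_{i(j)}$ and apply the lemma to the predictor
\[
q_n(w)=2^{-|w|}D(u_{j-1}0^{Ln}w)/D(u_{j-1}0^{Ln}).
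\]
We obtain $x_j$ of length $n_j\ge\max(2,j|u_{j-1}|)$. Put $u_j=u_{j-1}0^{Ln_j}x_j$, and let $Y$ be the limit.

Since $D(v)\le2^{|v|+1}$ for all $v$, we have $d_{i(j)}(u_j)\le2D(u_{j-1}0^{Ln_j})\le4\cdot2^{|u_j|-n_j}$. Every polynomial-time $s$-gale has the form $2^{(s-1)|w|}d_i(w)$ for some $i$. At the stages with $i(j)=i$, its value at $u_j$ is at most $4\cdot2^{s(L+1+1/j)n_j-n_j}$. This tends to $0$ if $s<1/(L+1)$. So $\cDimp(Y)\ge1/(L+1)$.

If $|u_{j-1}|+Ln_j\le m<|u_j|+Ln_{j+1}$, then $Y\restr m$ is a prefix of $u_{j-1}0^{Ln_j}x_j0^\infty$. It is printed, in time a fixed polynomial in $m$, from $m$, $u_{j-1}$ and a program for $x_j$. This takes $(\alpha+2/j)n_j+O(\log m)$ bits, and $m\ge Ln_j$. Hence $\Kstr(Y)\le\alpha/L<\beta\cdot\cDimp(Y)$.
\end{proof}

For the last sentence of Theorem~\ref{thm:theta}, part 1 gives $\cdimp-\Kpoly\le(1-\theta)\cdimp\le1-\theta$, and part 2 attains this value.

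\section{Robustness and complexity assumptions}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
If $\theta=1$, then part 1 of Theorem~\ref{thm:theta} gives statements 2, 3 and 4, including the versions for sets. If $\theta<1$, then part 2 refutes statements 2 and 4, and part 3 with $\beta=1$ refutes statement 3. All these counterexamples are single sequences.

Suppose $\theta=1$. Then $\derand$. Given $t$ and $\epsilon$, we may enlarge $t$ so that $K_t(x)\le|x|+O(1)$. Lemma~\ref{lem:dominate}, with $\alpha$ close to $1$, gives a predictor with $-\log q_n(x)\le K_t(x)+\epsilon n/2$ for large $n=|x|$. By part 2 of Lemma~\ref{lem:predictor}, the function $A(x)=\lceil-\log q_n(x)\rceil+\lceil\sqrt n\rceil$ satisfies statement 5.

Conversely, assume statement 5. Given $t$ and $\alpha<1$, choose a rational $\beta\in(\alpha,1)$, and take $A$ for $\epsilon=\beta-\alpha$. The language $\{x:A(x)\le\beta|x|\}$ contains all long $x$ with $K_t(x)\le\alpha|x|$. It has at most $2^{\beta n+1}$ strings of each large length $n$. So it is a $(t,\alpha)$-test, and $\theta=1$.
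\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:assumptions}]
Assume $\cl{DistNP}\subseteq\cl{AvgP}$. Buhrman, Fortnow and Pavan \cite{BFP05} showed that this gives pseudorandom generators with logarithmic seeds, and hence $\derand$. For rational $\alpha<1$, the language $\{x:K_t(x)\le\alpha|x|\}$ is in $\cl{NP}$. So it has a polynomial-time algorithm that never answers wrongly and gives up on at most a quarter of the strings of each length. The strings that this algorithm does not reject have density at most $1/4+2^{1-(1-\alpha)n}$, and form a $(t,\alpha)$-test. Thus $\theta=1$.

For the second claim, by part 2 of Theorem~\ref{thm:theta} it suffices to show that $\theta>0$ refutes each hypothesis. So let $0<\alpha<\theta$. Then $\cl{P}=\cl{BPP}$ by Definition~\ref{def:theta}.

Suppose infinitely-often one-way functions exist, and take $G$ from Fact~\ref{fact:prg} with $m=k^{a+1}$. For some polynomial $t$, its outputs have $K_t$-complexity at most $k^a+O(\log k)\le\alpha m$ for large $k$. A $(t,\alpha)$-test distinguishes them from uniform with advantage at least $1/m$ at all large $k$. This contradicts Fact~\ref{fact:prg}.

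Finally, we follow the argument of Allender and Das \cite{AD17}. For suitable $t$, the complement of a $(t,\alpha)$-test is a language in $\cl{P}$ of density at least $1/n$ whose long members $x$ have $\mathrm{KT}$-complexity at least $|x|^{1/2}$. By \cite[Theorem 45]{ABK06}, such a language yields, for each polynomial-time $f$, a PPT algorithm that inverts $f(y,\cdot)$ with inverse polynomial probability for every auxiliary input $y$. By Ostrovsky's theorem \cite{Ost91}, such inverters imply $\cl{SZK}\subseteq\cl{BPP}$. Hence $\cl{SZK}=\cl{P}$.
\end{proof}

\section{Remarks on optimality}

\subsection{Deterministic gales}

Theorem~\ref{thm:main} uses probabilistic approximation, as does \cite{NPSS}, and Corollary~\ref{cor:det} removes it only under derandomization. The next proposition shows that deriving one-way functions from a gap for deterministic gales, even on a samplable distribution, would prove $\cl{BPP}\ne\cl{EXP}$. Nies and Stephan \cite{NS17} use a similar hypothesis in their study of polynomial-time randomness.

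\begin{proposition}
If $\cl{BPP}=\cl{EXP}$, then infinitely-often one-way functions do not exist, but for some samplable $\nu$, almost every $X$ has $\Kstr(X)=0$ and $\cdimp(X)=1$.
\end{proposition}

\begin{proof}
The first claim holds because $\cl{NP}\subseteq\cl{BPP}$. Some language in $\cl{EXP}$ has a polynomial-time random characteristic sequence $R$ \cite{Lut92}. Take a $\cl{BPP}$ algorithm for it with error at most $4^{-k}$ on inputs of length $k$. Run it on all inputs in order, using one random string for each input length, and let $\nu$ be the distribution of the resulting sequence $X$.

The first $n$ bits use polylogarithmically many coins, so $\Kstr(X)=0$. An error occurs at length $k$ with probability at most $2^{-k}$. So almost every $X$ is a finite variant of $R$, and is polynomial-time random.
\end{proof}

\subsection{Intermediate gaps}

We give all machines, including the universal machine in $K_t$, access to an oracle. The proofs in Sections~\ref{sec:tests} and~\ref{sec:gaps} relativize. In this subsection, $K$ remains unrelativized.

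\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Let $k_1$ be large and $k_{j+1}=2^{2^{k_j}}$. Choose $z_j\in\Sigma^{k_j}$ with $K(z_j)\ge k_j$, and write $z_j=\sigma_jy_j$ with $|\sigma_j|=\lfloor\rho k_j\rfloor$. The oracle consists of the $\cl{PSPACE}$-complete language $\cl{QBF}$ and a function $\mathcal O$ that maps each $\sigma_j$ to $y_j$ and every other string to $\bot$. The function can be coded as a language, one output bit per query.

At length $n$, call level $j$ \emph{small} if $k_j\le\log n$. The small levels can be found by exhaustive search in polynomial time, and are described by $O(\log n)$ bits. Let $\mathcal O^-$ be the restriction of $\mathcal O$ to them. Write $z=\sigma y$ for the string of the first level that is not small, and put $k=|z|$. All later levels have $k_j>2^n$. So for large $n$, a polynomial-time computation runs identically with $\mathcal O$ and $\mathcal O^-$ until it queries $\sigma$.

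\medskip\noindent\textbf{Derandomization.}
Given a PPT machine and an input of length $n$, use $\cl{QBF}$ to list the strings that it queries with probability at least $1/10$ when run with $\mathcal O^-$. There are polynomially many, and we query them all. If $\sigma$ is among them, we know the whole reachable part of $\mathcal O$. If not, the acceptance probabilities with $\mathcal O$ and $\mathcal O^-$ differ by less than $1/10$. In both cases, $\cl{QBF}$ yields the acceptance probability within $1/10$. So $\derand$.

\medskip\noindent\textbf{Proof that $\theta\ge\rho$.}
Let $\alpha<\rho$, and let a program $\Pi$ with $|\Pi|\le\alpha n$ print $x\in\Sigma^n$ within $t(n)$ steps. If $\Pi$ does not query $\sigma$, then $\Pi$ and the small levels describe $x$ relative to $\cl{QBF}$ alone.

If it does, then $k$ is at most polynomial in $n$. Both $z$ and $x$ can be computed from $\Pi$, $y$, the small levels, and the time of the first query to $\sigma$, using only $\cl{QBF}$. Thus $k\le K(z)\le|\Pi|+|y|+O(\log n)$, which gives $\rho k\le\alpha n+O(\log n)$. It follows that
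\[
|\Pi|+|y|\le\alpha n+(1-\rho)k+1\le\alpha n/\rho+O(\log n).
\]

Fix a rational $\beta\in(\alpha/\rho,1)$. In both cases, for large $n$, the string $x$ has a program of length at most $\beta n$ that uses only $\cl{QBF}$ and runs within a fixed polynomial time. The strings with such programs form a language in $\cl{PSPACE}$ of exponentially small density. This is a $(t,\alpha)$-test relative to our oracle.

\medskip\noindent\textbf{Proof that $\theta\le\rho$.}
Suppose $\rho<\alpha<\theta$. Choose $\epsilon\in(0,\rho)$ with $\rho/((1-\epsilon)\alpha)+\epsilon<1-2\epsilon$. For large $j$, let $x$ be $z_j$ without its first $\lfloor\epsilon k_j\rfloor$ bits, and put $n=|x|$. At this length $z=z_j$, and $y$ is a suffix of $x$. We can print $x$ from $\sigma$ and $n$ using the oracle, so $K_t(x)\le\rho n/(1-\epsilon)+O(\log n)$ for a fixed polynomial $t$. Lemma~\ref{lem:dominate} gives a predictor with $-\log q_n(x)\le(1-2\epsilon)n$ for all large $j$.

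Consider the evaluations of $q_n$ that the decoder of Lemma~\ref{lem:predictor} makes for $x$. Suppose one of them queries $\sigma$. Then $z$ is computable from $x$, the small levels, and the position of the first such query. So $K(z)\le n+O(\log n)$.

Otherwise, the decoder recovers $x$ using $\mathcal O^-$ in place of $\mathcal O$. Adding the deleted bits gives $K(z)\le\epsilon k+(1-2\epsilon)n+O(\log n)$.

In both cases $K(z)\le(1-\epsilon)k+O(\log k)<k$, a contradiction.
\end{proof}

\section{Additional Proofs}\label{sec:additional}

\begin{proof}[Proof of Lemma~\ref{lem:predictor}]
For part 1, let $\mu_n$ be the measure on $\Sigma^\infty$ that draws bit $i$ according to the conditional probabilities of $q_n$ when $\sqrt n<i\le n$, and uniformly otherwise. Then $\mu_n(x)\ge2^{-\sqrt n}q_n(x)$ for $x\in\Sigma^n$. Put
\[
d(w)=2^{s|w|}\sum_{n\ge1}\frac{\mu_n(w)}{n(n+1)}.
\]
This is an $s$-gale with the required lower bound. For $|w|=\ell\ge1$, the terms of the sum with $n\ge\ell^2$ add up to $2^{-\ell}/\ell^2$. The remaining terms are computed exactly in polynomial time.

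Part 2 is arithmetic coding. Put $I_\lambda=[0,1)$, and split each $I_w$ with $|w|<n$ into consecutive half-open intervals $I_{w0}$ and $I_{w1}$ of lengths $q_n(w0)$ and $q_n(w1)$. The interval $I_x$ contains a dyadic rational with at most $-\log q_n(x)+2$ binary digits. The code consists of $n$ and this rational. Knowing $I_w$ for a proper prefix $w$ of $x$, the decoder evaluates $q_n(w0)$ and finds which of the two subintervals contains the rational.
\end{proof}

\end{document}
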